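\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed,url}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\DeclareMathOperator{\ap}{ap}
\DeclareMathOperator{\pa}{par}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\ed}[1]{\langle #1\rangle}
\newcommand{\Visit}{\textsc{Visit}}

\title{Optimal constructions and decoding of the Prefer-same and Prefer-opposite de Bruijn sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sala, Sawada and Alhakim showed that the binary Prefer-same and Prefer-opposite de Bruijn sequences of order $n$ can be generated in $O(n)$ time per bit using $O(n)$ space. They asked for a concatenation construction taking constant time per symbol, for successor rules over larger alphabets, and for efficient decoding. We provide all three. Over an alphabet of any size $k$, we generate both sequences in $O(1)$ worst-case time per symbol using $O(n\log k)$ bits, and both bounds are optimal. Ranking and unranking take time polynomial in $n$ and $\log k$. The construction also shows that both binary sequences have discrepancy $(\frac12+o(1))n^2$, as conjectured up to the constant by Gabric and Sawada. Finally, we obtain $O(1)$-amortized time per symbol for every fixed preference table that is a Latin square.
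\end{abstract}

%=================================================================
\section{Introduction}

A greedy rule is often the shortest way to define a combinatorial listing, but running the rule requires a record of everything listed so far. One would like to produce the same listing with almost no memory, and to locate an object in it without producing it at all.

A \emph{de Bruijn sequence} of order $n$ over $\mathbb{Z}_k$ is a cyclic sequence of length $k^n$ in which each string of length $n$ occurs once. For the greedy sequence that always prefers the smallest symbol, both goals have been met. It is a concatenation of necklaces in lexicographic order~\cite{fkm}, and it can be decoded in polynomial time~\cite{krr}. This paper treats greedy rules whose preferences depend on the previous symbol.

Throughout, $k\ge2$, $n\ge3$, and
\[ m=n-1,\qquad z=k-1,\qquad y=k-2. \]
A \emph{preference list} is an ordering $\varphi(0),\ldots,\varphi(z)$ of $\mathbb{Z}_k$.

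\begin{framed}\noindent\textbf{Greedy construction of $\cG_n(\varphi)$}
\begin{enumerate}
\item Start from the seed of length $m$ that ends in $0$ and has all consecutive differences equal to $\varphi(z)$.
\item If the last symbol is $x$, append $x+\varphi(a)$ for the least $a$ that creates a new substring of length $n$. Continue until there is no such $a$.
\item Discard the seed.
\end{enumerate}
\end{framed}

The list is \emph{regular} if $\varphi(a+1)-\varphi(a)$ is a unit modulo $k$ for all $0\le a<z$. When $k$ is prime, every list is regular. The following two lists are regular for every $k$.
\begin{itemize}
\item \emph{Prefer-same}, $\varphi(a)=a$. It gives a de Bruijn sequence $\cS_{n,k}$. For example,
\[ \cS_{3,3}=001112220022110120102021210. \]
\item \emph{Prefer-opposite}, $\varphi(a)=a+1$. It misses only the strings $x^n$ with $x\ne0$. For each such $x$, insert one more $x$ just before the choice $a=y$ is made after $x^m$. This gives a de Bruijn sequence $\cO_{n,k}$.
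\end{itemize}
The binary sequences are due to Eldert et al.~\cite{eldert} and Alhakim~\cite{opp}. Nonbinary versions are considered in~\cite{nonbinary,site}, where the seed and the placement of $x^n$ may follow other conventions. The sequences $\cS_n$ and $\cO_n$ of~\cite{ssa} are obtained from $\cS_{n,2}$ and $\cO_{n,2}$ by moving the last bit to the front and, for $\cS_n$, complementing. Indeed, the forced first step in~\cite{ssa} uses the string that our construction uses last, and this affects no other choice.

The best previous algorithms are the binary successor rules of Sala, Sawada and Alhakim~\cite{ssa}, which take $O(n)$ time per bit and $O(n)$ space. The concatenation trees of Sawada, Sears, Trautrim and Williams~\cite{trees} give $O(1)$-amortized time for many sequences built on the pure cycling register. Those authors point out that no concatenation construction was known for $\cS_n$ or $\cO_n$.

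Our main result addresses Problems P1, P2 and P3 of~\cite{ssa} for these two sequences. We work on a word RAM with words of $\Omega(\log n+\log k)$ bits, and we assume that $\varphi$ and its inverse can be evaluated in constant time.

\begin{framed}
\begin{theorem}\label{thm:main}
Consider $\cS_{n,k}$, $\cO_{n,k}$, or $\cG_n(\varphi)$ for any regular $\varphi$. With constants independent of $n$ and $k$:
\begin{enumerate}
\item[(a)] After $O(n+\log k)$ initial steps, a concatenation construction generates the sequence in $O(1)$ worst-case time per symbol using $O(n\log k)$ bits.
\item[(b)] The symbol following a given substring of length $n$ can be found in $O(n+\log k)$ time using $O(n)$ words.
\item[(c)] The position of a given substring of length $n$ can be found with $O(n(n+\log k))$ arithmetic operations on integers of $O(n\log k)$ bits. The substring at a given position can be found with $O(n^2(n+\log k)\log k)$ such operations.
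\end{enumerate}
\end{theorem}
\end{framed}

The space in (a) is optimal up to a constant factor, since a generator that halts after $k^n$ outputs passes through $k^n$ distinct states. The proof rests on one observation.
\begin{quote}
The greedy construction is a depth-first search of the cycles of a shift register. Of the cycles that share a necklace of differences, only the first to be visited has any descendants.
\end{quote}
The same description determines the discrepancy of the binary sequences (Theorem~\ref{thm:disc}). At the cost of amortizing and fixing $k$, we also obtain constant time per symbol without regularity (Theorem~\ref{thm:latin}).

Several ingredients come from earlier work. Passing to differences is Lempel's homomorphism~\cite{lempel}. Rubin and Weiss~\cite{rw} showed that the differences of $\cO_n$ reduce to the Prefer-one sequence once repetitions are deleted, and Jiang~\cite{jiang} extended this relation. Our construction says exactly where the repetitions are. Fredricksen and Kessler~\cite{fk} concatenated lexicographic compositions to obtain a sequence close to $\cS_n$, but different from it at $n=7$. Our register is the pure run-length register of~\cite{ssa} when $k=2$, and our special necklaces account for the same-special and opp-special strings found there. We do not use the theorems of~\cite{ssa}.

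\medskip\noindent\textbf{Outline of paper.}
Section~\ref{sec:neck} gives background on necklaces, and Section~\ref{sec:dfs} introduces the search. The concatenation construction is in Section~\ref{sec:concat}. Sections~\ref{sec:impl}, \ref{sec:succ} and~\ref{sec:rank} prove the three parts of Theorem~\ref{thm:main}. Sections~\ref{sec:disc} and~\ref{sec:latin} treat discrepancy and Latin squares. One technical proof is deferred to Section~\ref{sec:proof}, and Section~\ref{sec:future} lists open problems.

\medskip\noindent\textbf{Applications.}
Decoding is what allows a de Bruijn sequence to be used for position sensing, and small discrepancy is desirable when it is used as a signal; see~\cite{krr,disc}. The sequences $\cS_n$ and $\cO_n$ now have polynomial-time decoding and quadratic discrepancy, whereas the lexicographically least sequence has discrepancy $\Theta(2^n\log n/n)$~\cite{cooper}.

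%=================================================================
\section{Necklaces and their tree}\label{sec:neck}

We call the elements of $\mathbb{Z}_k$ \emph{symbols} and the choices $0,\ldots,z$ \emph{letters}. A \emph{word} is a sequence of letters, and its \emph{weight} is their sum as integers. Words are compared lexicographically. We put $\varphi(w_1\cdots w_j)=\sum_i\varphi(w_i)\in\mathbb{Z}_k$. To \emph{raise} or \emph{lower} a letter is to change it by one.

A \emph{necklace} is a word that is least among its rotations, and a \emph{prenecklace} is a prefix of a necklace. Let $\ap(w)$ be the shortest word of which $w$ is a power. If $\ap(w)=w$, then $w$ is \emph{aperiodic}. An aperiodic necklace is a \emph{Lyndon word}. The least rotation of $w$ and $\ap(w)$ can be computed in linear time. We use the following standard result.

\begin{proposition}[\cite{duval,cattell}]\label{prop:pre}
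Let $u$ be a nonempty prenecklace whose longest Lyndon prefix has length $\lambda$, and let $a=u_{|u|+1-\lambda}$. Then $u$ is a prefix of $(u_1\cdots u_\lambda)^\infty$, and it is a necklace if and only if $\lambda$ divides $|u|$. The word $ub$ is not a prenecklace if $b<a$, is a prenecklace with the same $\lambda$ if $b=a$, and is a Lyndon word if $b>a$.
\end{proposition}

From now on, necklaces have length $m$. The \emph{pivot} $t(w)$ of a necklace $w\neq z^m$ is its last position holding a letter other than $z$. Raising this letter gives the \emph{parent} $\pa(w)$. The \emph{root} is $z^m$, and we set $t(z^m)=1$. Put
\[ P(w)=w_1\cdots w_{t(w)-1},\qquad w\dn s=w_1\cdots w_{s-1}(w_s-1)z^{m-s}\quad(\text{if } w_s>0). \]
The children of $w$ are the necklaces among the words $w\dn s$ with $s\ge t(w)$. The root has the single child $yz^{m-1}$. This is the cycle-joining tree of the lexicographically least de Bruijn sequence~\cite{trees}.

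\begin{lemma}\label{lem:tree}
Let $w$ be a necklace.
\begin{enumerate}
\item[(a)] If $b>w_s$, then $w_1\cdots w_{s-1}bz^{m-s}$ is the root or a Lyndon word. In particular, every parent is the root or an aperiodic necklace.
\item[(b)] If $w\ne z^m$, then $\pa(w)$ is the least word that is larger than $w$ and has weight one more than $w$.
\item[(c)] The subtree of $w$ consists of the necklaces $v\le w$ with prefix $P(w)$.
\item[(d)] There is a necklace $v<w$ that first differs from $w$ at position $s$ if and only if $w\dn s$ is a necklace. All such $v$ form the subtree of $w\dn s$. Thus lexicographic order is the postorder of the tree, with children ordered by pivot.
\item[(e)] No two consecutive necklaces are both periodic, and $w$ has at most one periodic child.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By Proposition~\ref{prop:pre}, $w_1\cdots w_{s-1}b$ is a Lyndon word, and appending $z$ to a Lyndon word other than $z$ gives a Lyndon word.

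(b) A word strictly between $w$ and $\pa(w)$ agrees with $\pa(w)$ through position $t(w)$. It therefore has smaller weight than $\pa(w)$.

(c), (d) The ancestors of $v$, including $v$, are the words $v_1\cdots v_{s-1}bz^{m-s}$ with $b\ge v_s$. Both statements follow.

(e) A periodic necklace $c\neq z^m$ has $t(c)>m/2$. Any larger necklace with prefix $P(c)$ has a Lyndon prefix of length $t(c)$, so it is aperiodic. This applies to the necklace after $c$ and to the later siblings of $c$.
\end{proof}

A necklace is \emph{special} if it has the form
\[ (yz^p)^qz^r,\qquad p\ge0,\quad q\ge2,\quad r\ge1. \]
It is aperiodic and determines $p$, $q$ and $r$. We call $m-p$ its \emph{second position}. Its parent is $(yz^p)^{q-1}z^{p+1+r}$. Special necklaces with the same parent have different second positions.

%=================================================================
\section{Feedback functions and depth-first search}\label{sec:dfs}

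View each string $x_0x_1\cdots x_m$ as an \emph{edge} of the de Bruijn graph, leaving the vertex $x_0\cdots x_{m-1}$. Encode it as $(e,g)$, where $\varphi(e_i)=x_i-x_{i-1}$ for $1\le i\le m$ and $g=x_{m-1}$. Its \emph{letter} is $e_m$. Lowering or raising $e_m$ gives its \emph{lower} or \emph{upper neighbour}, which leaves the same vertex.

We use the shift register $F$ with feedback function $x_m+x_1-x_0$. In the encoding,
\[ F(e,g)=(e_2\cdots e_me_1,\ g+\varphi(e_m)). \]
This is a permutation of the edges, and the weight of $e$ is constant on each of its cycles. For any word $w$ of length $m$ and $1\le s\le m$, write
\[ \ed{w,g,s}=(w_{s+1}\cdots w_mw_1\cdots w_s,\ g+\varphi(w_1\cdots w_{s-1})). \]
Then $F\ed{w,g,s}=\ed{w,g,s+1}$ for $s<m$, and $F\ed{w,g,m}=\ed{w,g+\varphi(w),1}$. The lower neighbour of $\ed{w,g,s}$ is obtained by lowering $w_s$. Let $C(w,g)$ be the cycle containing these edges.

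For a necklace $w$, we say that the cycles $C(w,g)$ and their edges lie \emph{over} $w$. Define
\[ h(w)=\varphi(\ap(w)),\qquad d(w)=\gcd(h(w),k),\qquad o(w)=k/d(w),\qquad L(w)=\ap(w)^{o(w)}. \]
Then $C(w,g)=C(w,g')$ if and only if $g\equiv g'\pmod{d(w)}$. So there are $d(w)$ cycles over $w$, each of length $|L(w)|$.

\begin{framed}\noindent\textbf{Procedure} $\Visit(E)$

\smallskip\noindent
For each edge $E'=E,F(E),F^2(E),\ldots$ of the cycle containing $E$:
\begin{enumerate}
\item If $E'$ has a lower neighbour $E''$ that has not been traversed, call $\Visit(E'')$.
\item Traverse $E'$ and output its letter.
\end{enumerate}
\end{framed}

\begin{lemma}\label{lem:dfs}
For any $\varphi$, the call $\Visit(\ed{z^m,0,1})$ makes at most one call on each cycle. It traverses a closed walk, which is the walk of the greedy construction.
\end{lemma}
\begin{proof}
Weight drops by one with each level of recursion. So when $E''$ is tested, its cycle has smaller weight than every active call. That cycle is therefore either finished or untouched. Hence no cycle is called twice, and each call traverses a closed walk. The first walk starts at the seed.

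An edge is traversed only after its lower neighbour. By induction, it is traversed after all edges that leave the same vertex with a smaller letter. So every step is the greedy one. At the end we are at the seed, whose edge with letter $z$ has been traversed. The greedy construction stops there too.
\end{proof}

%=================================================================
\section{A concatenation construction}\label{sec:concat}

In Sections~\ref{sec:concat}--\ref{sec:disc} and~\ref{sec:proof}, the list $\varphi$ is regular.

\begin{lemma}\label{lem:unit}
If $c$ is a child of $w$, then $h(w)$ is a unit modulo $d(c)$, and $d(c)$ divides $o(w)$.
\end{lemma}
\begin{proof}
We have $\varphi(c)\equiv0\pmod{d(c)}$, and $\varphi(w)-\varphi(c)$ is a unit. So $\varphi(w)$ is a unit modulo $d(c)$, and it is a multiple of $h(w)$. The second statement follows from $o(w)h(w)\equiv0\pmod k$.
\end{proof}

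For a non-root necklace $c$, define $\sigma(c)\in\{1,\ldots,d(c)\}$ as follows. If $c$ is not special, then $\sigma(c)=d(c)$. If $c=(yz^p)^qz^r$ is special, then
\begin{equation}\label{eq:sigma}
\sigma(c)\,(\varphi(z)-\varphi(y))\equiv-\varphi(yz^p)\pmod{d(c)}.
\end{equation}
For special $c$, this gives $\sigma(c)\equiv p+2$ for Prefer-same and $\sigma(c)=1$ for Prefer-opposite.

\begin{framed}\noindent\textbf{The block $B(w)$ of a necklace $w$}

\smallskip\noindent
For each \emph{round} $i=0,1,\ldots,o(w)-1$:
\begin{enumerate}
\item Write $L(c)$ for each child $c$ with $0<i<\sigma(c)$, in lexicographic order.
\item Write $\ap(w)$. For each special child $c$ with $i<d(c)-\sigma(c)$, insert $L(c)$ just before the letter of $w$ in the second position of $c$.
\end{enumerate}
\end{framed}

\begin{framed}
\begin{theorem}\label{thm:concat}
The letters chosen in constructing $\cG_n(\varphi)$ are the concatenation of the blocks $B(w)$ over all necklaces $w$ in lexicographic order. The sequence contains every string of length $n$ except those on the cycles $C(z^m,g)\neq C(z^m,0)$.
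\end{theorem}
\end{framed}

The symbols are the partial sums of $\varphi$ along these letters. The last statement confirms what was said about $\cS_{n,k}$ and $\cO_{n,k}$ in the introduction.

\begin{example}
For $\cS_{3,3}$, the necklaces $00,01,02,11,12,22$ give the blocks
\[ 0\quad 01\,0\,01\,0\,01\quad 02\,02\,02\quad 111\quad 12\quad 2\,12\,2\,12\,2. \]
For $\cS_{7,2}$, the necklace $011111$ has the children $001111$, $010111$ and $011011$. All three have $d=2$, and only the second has $\sigma=1$. Thus
\[ B(011111)=0111\,\underline{010111}\,11\cdot\underline{001111}\ \underline{011}\ 011111. \]
\end{example}

The proof uses a complete list of the calls. The \emph{principal call} of a necklace $w$ is $\Visit(\ed{w,0,t(w)})$. If $w$ is aperiodic and $h=h(w)$, this call goes through its own edges in the following order:
\begin{itemize}
\item round $0$, the edges $\ed{w,0,s}$ for $t(w)\le s\le m$;
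\item rounds $i=1,\ldots,o(w)-1$, the edges $\ed{w,ih,s}$ for $1\le s\le m$;
\item the remaining edges $\ed{w,0,s}$ for $1\le s<t(w)$.
\end{itemize}
For the root, round $i$ is the single edge $\ed{z^m,ih,1}$.

\begin{proposition}\label{prop:calls}
The principal call of every necklace $w$ occurs. For each child $c$ of $w$, it makes calls on the lower neighbours of
\begin{enumerate}
\item[(i)] $\ed{w,ih(w),t(c)}$ for $0\le i<\sigma(c)$, and
\item[(ii)] $\ed{w,ih(w),m-p}$ for $0\le i<d(c)-\sigma(c)$, if $c$ is special with second position $m-p$.
\end{enumerate}
These calls cover all cycles over $c$. Apart from the initial call there are no others, so only principal calls have subcalls. Each call in (ii) outputs $L(c)$, and $m-p$ exceeds the pivot of every child of $w$.
\end{proposition}

The proof is given in Section~\ref{sec:proof}. Note that the call in (i) with $i=0$ is the principal call of $c$.

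\begin{proof}[Proof of Theorem~\ref{thm:concat}]
Let $U(w)$ be the output of the principal call of $w$. Let $T(w)$ be the concatenation of the blocks in the subtree of $w$, in lexicographic order. We show by induction from the leaves that
\begin{equation}\label{eq:conj}
P(w)U(w)=T(w)P(w).
\end{equation}
A call on $\ed{c,g,t(c)}$ without subcalls has an output $U$ satisfying
\begin{equation}\label{eq:leaf}
P(c)U=L(c)P(c),
\end{equation}
because both sides are prefixes of $\ap(c)^\infty$ of the same length. This proves \eqref{eq:conj} for leaves.

Any other $w$ is aperiodic or the root. Then $P(w)U(w)$ is obtained from $\ap(w)^{o(w)}P(w)$ by inserting the outputs of the subcalls. A subcall of type (i) in round $i$ is inserted in copy $i$ of $\ap(w)$, just after its prefix $P(c)$. Working from left to right, use \eqref{eq:conj} for $c$ if $i=0$, and \eqref{eq:leaf} if $i>0$, to move each such insertion in front of that copy. It becomes $T(c)$ or $L(c)$, respectively. Insertions of type (ii) lie further to the right in the copy and stay in place.

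The result is the words $T(c)$ in order, followed by $B(w)P(w)$. By Lemma~\ref{lem:tree}(d), this is $T(w)P(w)$. Since $P(z^m)$ is empty, \eqref{eq:conj} for the root and Lemma~\ref{lem:dfs} give the first statement. The second is part of Proposition~\ref{prop:calls}.
\end{proof}

%=================================================================
\section{Efficient implementation}\label{sec:impl}

We first need to step through the necklaces in linear worst-case time. Results of this kind are known for the lexicographically least sequence; see~\cite{amram,krr}. We include a proof to control the space.

\begin{lemma}\label{lem:next}
A necklace $w\neq z^m$ can be replaced in place by the next necklace in $O(m)$ time, using $O(1)$ extra words.
\end{lemma}
\begin{proof}
Let $v$ be $w_1\cdots w_{t(w)}$ with its last letter raised. We maintain that $v$ is a Lyndon word and that the answer is the least necklace not smaller than $v0^{m-|v|}$.

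Let $\rho=m\bmod|v|$. If $\rho=0$, the answer is $v^{m/|v|}$ by Proposition~\ref{prop:pre}. Otherwise, let $j\le\rho$ be the last position with $v_j\ne z$. It exists because $|v|\geq2$ forces $v_1\ne z$. The periodic extension of $v$ to length $m$ is the least prenecklace of that length with prefix $v$. It is not a necklace, and it has only letters $z$ after position $m-\rho+j$. So we may extend $v$ periodically to that position and raise its last letter.

The new $v$ is longer than $m/2$, so the new $\rho$ is $\rho-j$. Each position is filled once. Since $\rho$ decreases and the first $\rho$ letters do not change, a single pointer moving left finds all the values of $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
We go through the necklaces with Lemma~\ref{lem:next} and keep an array $D[1..m]$, initially zero. When we reach $w$, the necklaces $c$ with $c<w\le\pa(c)$ are exactly the necklaces of the form $w\dn s$. We maintain that $D[s]=d(w\dn s)$ if $w\dn s$ is a necklace, and $D[s]=0$ otherwise. So the nonzero entries with $s\ge t(w)$ list the children of $w$.

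We output the rounds of $B(w)$ until $ih(w)$ returns to $0$, which reveals $o(w)$ and $d(w)$. We then clear $D[s]$ for $s>t(w)$ and set $D[t(w)]=d(w)$. This preserves the invariant.

A child $w\dn s$ is special exactly when, for $p=s-t(w)-1$, we have $0\le p<m-s$ and $w$ is a positive power of $yz^p$ followed by letters $z$. After one scan of $w$, this can be tested in $O(1)$ time for each $s$. Then \eqref{eq:sigma} gives $\sigma$ in $O(1)$ time, using an inverse of $\varphi(z)-\varphi(y)$ computed once in $O(\log k)$ time.

Apart from $O(1)$ work per letter, the algorithm performs only the following tasks, each of cost $O(m)$:
\begin{itemize}
\item finding and scanning the next necklace, and updating $D$;
\item scanning $D$ during a round of an aperiodic necklace;
\item computing $\ap(c)$ before writing $L(c)$.
\end{itemize}
No scan is needed in the rounds of a periodic necklace, since it is a leaf or the root. A round of an aperiodic necklace has at least $m$ letters, and so does $L(c)$ for aperiodic $c$. By Lemma~\ref{lem:tree}(e), only a bounded number of tasks can begin before $m$ further letters are output. Hence there is an absolute constant $K$ such that any $K(m+N)$ consecutive steps output at least $N$ symbols.

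Send the output through a queue of capacity $2m$, filled initially in $O(m)$ time. On each request, remove one symbol and run the algorithm for $K$ steps, pausing if the queue is full. In the $j$ requests after the queue was last full, at least $j-m$ symbols are added, unless the algorithm has finished. So the queue is never empty before the end.

We store $O(m)$ packed entries of $O(\log k)$ bits and $O(1)$ integers of $O(\log n+\log k)$ bits. For $\cO_{n,k}$, a counter for the length of the current run detects when to insert the extra symbols.
\end{proof}

%=================================================================
\section{A de Bruijn successor}\label{sec:succ}

Call an edge an \emph{entry} if it is the argument of a call other than the initial one. Reading off the procedure $\Visit$ gives the following rule.

\begin{framed}\noindent\textbf{The edge that follows $E$ in $\cG_n(\varphi)$}
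\begin{enumerate}
\item If $F(E)$ is an entry, return its upper neighbour.
\item Otherwise start at $F(E)$, move to the lower neighbour for as long as that is an entry, and return the edge reached.
\end{enumerate}
\end{framed}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
By Proposition~\ref{prop:calls}, $(e,g)$ is an entry exactly in the following two cases.
\begin{itemize}
\item $e=z^jua$ with $j$ maximal and $a<z$, the word $c=uaz^j$ is a necklace, and $g=\varphi(u)+ih(\pa(c))$ for some $0\le i<\sigma(c)$.
\item $e=z^puy$ with $u=(yz^p)^{q-1}z^r$, the word $c=yz^pu$ is special, and $g=\varphi(u)+ih(\pa(c))$ for some $0\le i<d(c)-\sigma(c)$.
\end{itemize}
In each case $e$ determines $c$. Reducing modulo $d(c)$ leaves one candidate for $i$, by Lemma~\ref{lem:unit}. So the test takes $O(n+\log k)$ time with Euclid's algorithm.

In Step 2, the descent stops at once at a non-principal entry. From the principal entry of $uaz^j$, it continues to the least $b$ for which $ubz^j$ is a necklace. If $u$ is empty, then $b=0$. Otherwise Proposition~\ref{prop:pre} and Lemma~\ref{lem:tree}(a) leave two candidates for $b$, which we test in $O(n)$ time.

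For $\cO_{n,k}$ and $x\ne0$, follow $x^n$ by the letter $y$. After any other string ending in $x^m$, append $x$ if the rule returns the letter $y$.
\end{proof}

%=================================================================
\section{Ranking and unranking}\label{sec:rank}

The \emph{position} of an edge is the step at which it is traversed. For a necklace $w$, let $N(w)$ be the number of words of length $m$ whose least rotation is at most $w$. Kociumaka, Radoszewski and Rytter~\cite{krr} compute $N(w)$ with $O(m^2)$ arithmetic operations. Let $\Lambda(w)$ be the total length of the blocks $B(v)$ with $v\le w$.

\begin{lemma}\label{lem:lambda}
We have $\Lambda(w)=kN(w)-\sum_c(d(c)-1)|L(c)|$, where $c$ ranges over $w$ and the necklaces $w\dn s$ with $s<t(w)$. Hence $\Lambda(w)$ can be computed with $O(m(m+\log k))$ operations.
\end{lemma}
\begin{proof}
A necklace $c$ contributes $|L(c)|$ letters to its own block and $(d(c)-1)|L(c)|$ letters to the block of its parent. The sum of these is $k|\ap(c)|$, and $N(w)=\sum_{c\le w}|\ap(c)|$. The listed $c$ are those $c\le w$ that have no parent at most $w$.
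\end{proof}

Let $\Lambda_s(w)$ be the total length of the blocks of necklaces $v$ with $v_1\cdots v_s<w_1\cdots w_s$. By Lemma~\ref{lem:tree}(d), this is $\Lambda(w\dn s')$ for the largest $s'\le s$ such that $w\dn s'$ is a necklace. It is $0$ if there is no such $s'$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
\emph{Ranking.} The principal call of $w$ starts after $\Lambda_{t(w)-1}(w)+t(w)-1$ steps. This follows by induction from the root. Before it calls a child $c$, the principal call of $w$ traverses $t(c)-t(w)$ of its own edges. It also makes the principal calls of the earlier children $c'$, which have lengths $|T(c')|$ by \eqref{eq:conj}.

Write the given edge as $E=\ed{v,g,s}$ with $v$ a necklace. If $d(v)$ divides $g$, then $E$ is one of the own edges of the principal call of $w=v$. Otherwise it belongs to a non-principal subcall of the principal call of $w=\pa(v)$. By Proposition~\ref{prop:calls}, solving linear congruences gives the round, the subcall if there is one, and the offset of $E$ in that subcall.

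Put $s^*=s$ if $w$ has children and $E=\ed{w,0,s}$ lies in round $0$, with $s=1$ for the root. Put $s^*=m$ in all other cases. The principal subcalls that precede $E$ are those of the children with pivot at most $s^*$. So the position of $E$ is
\begin{equation}\label{eq:rank}
\Lambda_{s^*}(w)+t(w)-1+M.
\end{equation}
Here $M$ counts the steps of the principal call of $w$, up to and including $E$, that lie outside principal subcalls. It consists of the own edges so far, the offset in the current subcall, and $|L(c)|$ for each finished non-principal call over a child $c$. The ranges of $i$ in Proposition~\ref{prop:calls} give the number of these calls in $O(1)$ operations per child. The total cost is $O(m(m+\log k))$.

\emph{Unranking.} Position $j$ lies in the block of the least necklace $w$ with $\Lambda(w)\ge j$. Suppose a prefix $u$ of $w$ is known. By Lemma~\ref{lem:tree}(a), the next letter is the least $b$ for which $ubz^{m-|u|-1}$ is a necklace with $\Lambda\ge j$. This condition is monotone in $b$. So binary search finds $w$ with $O(m\log k)$ evaluations of $\Lambda$.

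Once the values $d(c)$, $\sigma(c)$ and $|L(c)|$ are known for the children, the total length of the first $i$ rounds of $B(w)$ takes $O(m)$ operations. Another binary search finds the round containing position $j$. Every word $L(c)$ and every block has $\varphi$-value $0$, so the current symbol at the start of round $i$ is $ih(w)$. The symbol at position $j$ then takes $O(m)$ more operations. By Lemma~\ref{lem:tree}(e), $n$ consecutive positions meet $O(1)$ blocks. This gives the stated bound.

\emph{Prefer-opposite.} The insertions in $\cO_{n,k}$ occur just before the edges $\ed{yz^{m-1},i\varphi(y),1}$ for $0<i<k$. These edges are traversed in order of $i$, in the principal call of $yz^{m-1}$. After shared preprocessing, \eqref{eq:rank} gives each of their positions in $O(m)$ operations. Binary search on $i$ therefore converts between positions in $\cG_n(\varphi)$ and in $\cO_{n,k}$ within the stated bounds.
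\end{proof}

%=================================================================
\section{Discrepancy}\label{sec:disc}

In this section $k=2$. The \emph{imbalance} of a string is its number of $0$s minus its number of $1$s. The \emph{discrepancy} of a de Bruijn sequence is the largest absolute imbalance of a cyclic substring. It equals the largest imbalance of a prefix minus the smallest. Gabric and Sawada~\cite[Conjectures 3.1 and 3.2]{disc} conjectured from computations that $\cS_n$ and $\cO_n$ have discrepancy $\Theta(n^2)$.

\begin{theorem}\label{thm:disc}
The discrepancy of $\cS_n$ is $n^2/2+O(n^{3/2})$. The discrepancy of $\cO_n$ is $n^2/2+O(n)$.
\end{theorem}
\begin{proof}
It suffices to consider $\cG_n(\varphi)$. Let $J(c)$ be the imbalance of the string of partial sums $\varphi(c_1),\varphi(c_1c_2),\ldots,\varphi(c)$. If $d(c)=2$, then the last symbols of the edges of $C(c,0)$ have imbalance $I(c)=J(c)|\ap(c)|/m$. The set of all edges over a necklace is closed under complementation, so it contributes imbalance $0$.

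Consider a moment at which the innermost active principal call is that of $w$. The active calls have traversed $O(m)$ of their own edges, since the calls above $w$ account for $t(w)-1$ in total. By Proposition~\ref{prop:calls}, any partly used necklace without an active call has the form $w\dn s$. So the imbalance of the current prefix is
\begin{equation}\label{eq:imb}
\sum_{c\in Q}I(c)+O(m),
\end{equation}
where $Q$ is the set of necklaces $c=w\dn s$ with $d(c)=2$ over which exactly one call has finished.

\emph{Prefer-opposite.} Let $x_i=\varphi(w_1\cdots w_i)$, with $x_0=0$, and let $c=w\dn s\in Q$. Since $w_s=1$ and $\varphi(c)=0$, we have $x_{s-1}=x_s=1$. The partial sums of $c$ are $x_1\cdots x_{s-1}0^{m-s+1}$. Thus $J(c)=m-2j$, where $j$ is the number of $1$s in $x_1\cdots x_{s-1}$. Different $s$ give different $j$, so \eqref{eq:imb} is at most $m^2/4+O(m)$ in absolute value.

Now take $w=0001^{m-3}$. Its children $c_i=0001^i01^{m-4-i}$, for $0\le i\le m-5$, have $d=2$ and $I(c_i)=m-4-2i$. Only $c_0$ is special. Let $i=\lfloor m/2\rfloor$. After the principal call of $c_i$ we have $Q=\{c_0,\ldots,c_i\}$, and \eqref{eq:imb} is $m^2/4+O(m)$. After the second call over $c_i$, the set $Q$ consists of the later children, and \eqref{eq:imb} is $-m^2/4+O(m)$.

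\emph{Prefer-same.} Suppose $w$ has $a$ zeros. Each $c\in Q$ has at most $a+1$ zeros, so its partial sums have at most $a+1$ pairs of equal neighbours, and $|J(c)|\le a+2$. Also $|Q|\le m-a$. So \eqref{eq:imb} is again at most $m^2/4+O(m)$ in absolute value.

For the lower bound we evaluate \eqref{eq:imb} just after the last principal subcall of $w$, for two necklaces $w$ of odd weight. First take $w=0^a1^{m-a}$ with $a=m/2+O(1)$. Its $m-a-1$ children are aperiodic, with $d=2$ and $I=a+O(1)$. This gives $m^2/4+O(m)$.

Next let $r=\lceil\sqrt m\rceil$ and $\ell=\lfloor m/(2r)\rfloor$, and take
\[ w=0^{r'}1(0^{r-1}11)^\ell1^b, \]
where $r'\in\{r,r+1\}$ is chosen to make $b$ even. Then $b=m/2+O(\sqrt m)$. For $m-b<s<m$, the word $w\dn s$ is a Lyndon word of even weight, because its first run of zeros is strictly the longest. Its partial sums are $0^{r'}1(1^{r-1}01)^\ell$ followed by two alternating strings. So $I(w\dn s)=-m/2+O(\sqrt m)$. There are only $O(\sqrt m)$ other members of $Q$, and each has $|I|\le m$. This gives $-m^2/4+O(m^{3/2})$.
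\end{proof}

%=================================================================
\section{Latin preference tables}\label{sec:latin}

A \emph{Latin table} consists of permutations $\pi_0,\ldots,\pi_z$ of the symbols such that $\pi_0(x),\ldots,\pi_z(x)$ are distinct for every $x$. The greedy construction tries these symbols in order after $x$. The seed ends in $0$, and each of its symbols is the image under $\pi_z$ of the one before. The tables $\pi_a(x)=x+\varphi(a)$ cover all preference lists, regular or not.

\begin{theorem}\label{thm:latin}
For every fixed Latin table, the greedy sequence of order $n$ can be generated in $O(1)$-amortized time per symbol using $O(n)$ words.
\end{theorem}
\begin{proof}
Write $g\cdot v$ for the symbol obtained from $g$ by applying $\pi_{v_1},\pi_{v_2},\ldots$ in turn. With $g\cdot v$ in place of $g+\varphi(v)$, the definitions of $F$, $\ed{w,g,s}$ and $C(w,g)$ carry over. So do Lemma~\ref{lem:dfs} and its proof. We run $\Visit$ with the current word in a circular array and a stack of at most $km$ frames of $O(1)$ words. It remains to decide whether a lower neighbour $E''$ is untraversed when it is tested. This holds exactly when $E''$ is the entry of its cycle.

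\emph{A polynomial-time test.} Say that an edge \emph{reaches} a cycle if one can get there by applying $F$ and passing to lower neighbours. Write $\preceq$ for letterwise comparison. Following such a path in passes through the positions $1,\ldots,m$ shows that $\ed{w,g,s}$ reaches exactly the cycles
\[ C(v,\ g\cdot w^{(1)}\cdots w^{(j)})\quad\text{with}\quad w\succeq w^{(1)}\succeq\cdots\succeq w^{(j)}\succeq v,\quad j\ge0. \]
If two intermediate symbols coincide, the words between them can be deleted. So we may assume $j<k$. For a given target $C(v,g')$, guess the intermediate symbols and scan the positions, keeping the set of possible $j$-tuples of current symbols. This takes $O(m)$ time. A cycle has at most $km$ descriptions $C(v,g')$, so reachability takes $O(m^2)$ time.

The entry of a reachable cycle $C$ is found by the following \emph{descent}, as usual for depth-first search in an acyclic graph. Start at $\ed{z^m,0,1}$. Until the current edge is on $C$, move to the lower neighbour if that reaches $C$, and otherwise apply $F$.

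To see that this is correct, note that when a call finishes, every cycle it reaches is finished. Suppose a call on another cycle reaches $C$ and begins while $C$ is untouched. Then $C$ stays untouched until the first lower neighbour that reaches $C$ is tested. That neighbour cannot be on a finished cycle, so it is called. The descent has $O(m^2)$ steps and takes $O(m^4)$ time and $O(m)$ words.

\emph{Good necklaces.} Let $\ell=\lceil K\log m\rceil$ for a large constant $K$, and assume $m\ge6\ell$. Call a necklace $w$ \emph{good} if both of the following hold:
\begin{itemize}
\item every $\ell$ cyclically consecutive letters include a $0$;
\item each of the five factors $w_{(i-1)\ell+1}\cdots w_{i\ell}$, for $1\le i\le5$, occurs only once in the cyclic word $w$.
\end{itemize}
This can be tested in $O(m)$ time by string matching. By a union bound, the fraction of edges over necklaces that are not good is at most $m(1-1/k)^\ell+m^2k^{-\ell}\le m^{-4}$. Running the full descent for all these edges costs $O(k^n)$.

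Let $w$ be good. Suppose the lower neighbour $E''$ of $\ed{w,g,s}$ lies on a cycle $C$ over $c=uv$, where $|v|=\ell$. Then $v$ contains a $0$. Also $u$ occurs only once in the cyclic word $c$. Otherwise $w$ would agree with a nontrivial rotation of itself outside $\ell$ consecutive positions and two further positions, and one of the five factors would occur twice.

For $i\le|u|$, we claim that $\ed{u_1\cdots u_{i-1}bz^{m-i},0,i}$ reaches $C$ if and only if $b\ge u_i$. If $b<u_i$, its word is smaller than $c$, so no rotation of $c$ is letterwise below it. If $b\ge u_i$, let $w^{(1)}$ be $c$ with one $0$ of $v$ replaced by a letter $a$. Since the table is Latin, $0\cdot w^{(1)}$ takes every value as $a$ varies. This proves the claim, and it also shows that every cycle whose word contains a $0$ is traversed.

Hence the descent to $C$ passes through $\ed{uz^\ell,0,|u|+1}$. A rotation of $c$ that is letterwise below $uz^\ell$ must begin with $u$, so it is $c$ itself. The rest of the descent therefore lowers only the last $\ell$ positions. It takes time polynomial in $\ell$ once the permutation $x\mapsto x\cdot u$ is known, and it ends at an edge $\ed{c,g',s'}$ with $s'>m-\ell$.

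Suppose this edge is $E''$. Let $\tilde c$ be $w$ lowered at $s$, and let $uv'$ be $c$ raised at $s'$. Then $c\le\tilde c<w\le uv'$, so $\tilde c$ begins with $u$. Hence $\tilde c=c$ and $s=s'$.

So a call over a good $w$ need only examine positions $s>m-\ell$ for which $\tilde c$ is a necklace. This condition takes $O(\ell^2)$ time to test. A nontrivial rotation of $\tilde c$ that avoids position $s$ in its first $\ell$ letters is larger than $\tilde c$, because the first factor is unique. Each of the other $\ell$ rotations differs from $\tilde c$ within $2\ell$ letters, because the second factor is unique. The permutation for $u=w_1\cdots w_{m-\ell}$ is computed once per call.

Thus a call over a good necklace costs $O(m)$ outside its subcalls, and it traverses at least $m$ edges. The total time is $O(k^n)$, and at least $k^{n-1}$ symbols are output.
\end{proof}

%=================================================================
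\section{Proof of Proposition~\ref{prop:calls}}\label{sec:proof}

We first determine the ways in which a necklace can be lowered to a rotation of one of its children. The equation that arises, in which $X\alpha\beta$ is a rotation of $X\beta\alpha$, is familiar from the theory of Christoffel words. The case we need has a short direct proof.

\begin{lemma}\label{lem:two}
Let $c$ be a child of $w\ne z^m$, and let $s\neq t(c)$. Lowering $w$ at position $s$ gives a rotation of $c$ if and only if $c$ is special and $s$ is its second position. In that case $s$ exceeds the pivot of every child of $w$.
\end{lemma}
\begin{proof}
Let $t=t(c)$, and suppose that lowering $w$ at $s$ gives a rotation $c'$ of $c$. Then $c'>c$, so $s>t$ and $w_s=z$. The two words have the same multiset of letters, which forces $w_t=z$. With $r=s-t$ and $p=m-s$, we obtain
\[ c=u\,yz^{p+r},\qquad c'=u\,z^ryz^p. \]
Since $w\ne z^m$, the word $u$ begins with a letter other than $z$.

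Cut both words into \emph{tokens} $az^j$ with $a<z$ and $j$ maximal. The two token sequences are rotations of each other. They agree except for the last two tokens, which are $az^j,\ yz^{p+r}$ in $c$ and $az^{j+r},\ yz^p$ in $c'$. Comparing multisets gives $az^j=yz^p$. So with $\alpha=yz^p$ and $\beta=yz^{p+r}$,
\[ c=X\alpha\beta,\qquad c'=X\beta\alpha. \]

Suppose $X$ contains a token other than $\alpha$. Let $X$ begin with $\alpha^i\gamma$, where $\gamma\ne\alpha$, and let it end with exactly $j$ copies of $\alpha$. Label each token other than $\alpha$ by the number of copies of $\alpha$ that immediately precede it cyclically. The two words have the same multiset of labelled tokens. Only $\gamma$ and the last $\beta$ change labels, so
\[ \{(\gamma,i),(\beta,j+1)\}=\{(\gamma,i+1),(\beta,j)\}. \]
Hence $\gamma=\beta$ and $i=j$. Then $c$ begins with $\alpha^j\beta$, but it has a smaller rotation beginning with $\alpha^{j+1}\beta$. This is a contradiction. So $X$ is a power of $\alpha$, the necklace $c$ is special, and $s=m-p$.

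Conversely, let $c=(yz^p)^qz^r$. For $0\le i\le p$,
\[ w\dn(m-p+i)=(yz^p)^{q-1}z^{r+i}yz^{p-i}. \]
For $i=0$, this is a rotation of $c$ different from $c$. For $i>0$, the rotation starting at the last $y$ is smaller. So none of these words is a necklace.
\end{proof}

We now prove the proposition by downward induction on weight. Along with it we prove the following statement.
\begin{quote}
$(*)$ The principal call of each necklace is the first call over that necklace. Principal calls of equal weight occur in lexicographic order.
\end{quote}
This is clear for the root. Assume it holds for weight $W$. Let $c$ have weight $W-1$, and put $w=\pa(c)$, $h=h(w)$ and $d=d(c)$.

\medskip\noindent\textbf{No cycle over $c$ is called early.}
A call over $c$ is made by a call over a necklace $w'$ of weight $W$ that can be lowered to a rotation of $c$. Then $w'>c$, so $w'\ge w$ by Lemma~\ref{lem:tree}(b). Calls of equal weight do not overlap in time. By $(*)$, all cycles over $c$ are therefore untouched when the principal call of $w$ begins. While that call is active, only it can make calls over $c$.

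By Lemma~\ref{lem:unit}, the cycles over $c$ are $C_j=C(c,jh)$ for $j\in\mathbb{Z}_d$, and the principal call of $w$ has at least $d$ rounds.

\medskip\noindent\textbf{CASE 1: $c$ is not special.}
The only edge of round $i$ whose lower neighbour lies over $c$ is $\ed{w,ih,t(c)}$. This follows from Lemma~\ref{lem:two}, and it is immediate if $w$ is the root. The neighbour lies on $C_i$. So $C_i$ is called in round $i$ for $0\le i<d=\sigma(c)$.

\medskip\noindent\textbf{CASE 2: $c=(yz^p)^qz^r$ is special.}
By Lemma~\ref{lem:two}, round $i$ has exactly one more such edge, namely $\ed{w,ih,m-p}$. It comes after $\ed{w,ih,t(c)}$. Its lower neighbour is
\[ \ed{c,\ ih+\varphi(c)-\varphi(yz^p),\ 1}. \]
A call on this edge without subcalls outputs $L(c)$. Modulo $d$ we have $\varphi(c)\equiv0$ and $h\equiv\varphi(z)-\varphi(y)$. So by \eqref{eq:sigma} the edge lies on $C_{i+\sigma}$, where $\sigma=\sigma(c)$. The cycles are therefore met in the order
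\[ C_0,\ C_\sigma,\ C_1,\ C_{\sigma+1},\ C_2,\ C_{\sigma+2},\ \ldots \]
Each is called at its first meeting. For $0\le j<\sigma$, the cycle $C_j$ is first met at position $t(c)$ in round $j$. For $\sigma\le j<d$, it is first met at position $m-p$ in round $j-\sigma$. These are the calls (i) and (ii).

\medskip
In both cases the listed calls cover all cycles over $c$. By Lemma~\ref{lem:dfs} there are no other calls over $c$, and the first is $\Visit(\ed{c,0,t(c)})$.

If $c<c'$ both have weight $W-1$, then $\pa(c)\le\pa(c')$ by Lemma~\ref{lem:tree}(b). If the parents are equal, then $t(c)<t(c')$. Either way the principal call of $c$ comes first, which proves $(*)$ for weight $W-1$.

No lower neighbour lies over the root, so the list of calls is complete. In particular, non-principal calls have no subcalls, and each call in (ii) outputs $L(c)$. \qed

%=================================================================
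\section{Future work}\label{sec:future}

The following questions remain.

\medskip\noindent\textbf{P1.} Do the worst-case bound and the decoding algorithms of Theorem~\ref{thm:main} extend to all Latin tables?

\medskip\noindent\textbf{P2.} Is there an efficient construction for preference tables that are not Latin, such as those in~\cite{spans}?

\medskip\noindent\textbf{P3.} For binary Prefer-same, set $\sigma(c)=d(c)$ for every $c$. Is the resulting concatenation the sequence of Fredricksen and Kessler~\cite{fk}, up to rotation and complement? We have not settled this, nor the conjecture about that sequence in~\cite{ssa}.

\begin{thebibliography}{99}\small

\bibitem{opp} A.~Alhakim. A simple combinatorial algorithm for de Bruijn sequences. \emph{Amer. Math. Monthly}, 117(8):728--732, 2010.

\bibitem{spans} A.~Alhakim. Spans of preference functions for de Bruijn sequences. \emph{Discrete Appl. Math.}, 160:992--998, 2012.

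\bibitem{nonbinary} A.~Alhakim. Nonbinary counterparts of the prefer-same and prefer-opposite de Bruijn sequences. Preprint.

\bibitem{amram} G.~Amram and A.~Rubin. An efficient generalized shift-rule for the prefer-max de Bruijn sequence. arXiv:1801.10091, 2018.

\bibitem{cattell} K.~Cattell, F.~Ruskey, J.~Sawada, M.~Serra, and C.~R. Miers. Fast algorithms to generate necklaces, unlabeled necklaces, and irreducible polynomials over GF(2). \emph{J. Algorithms}, 37:267--282, 2000.

\bibitem{cooper} J.~Cooper and C.~Heitsch. The discrepancy of the lex-least de Bruijn sequence. \emph{Discrete Math.}, 310:1152--1159, 2010.

\bibitem{site} De Bruijn sequence and universal cycle constructions. \url{https://debruijnsequence.org/db/greedy}.

\bibitem{duval} J.~P. Duval. Factorizing words over an ordered alphabet. \emph{J. Algorithms}, 4(4):363--381, 1983.

\bibitem{eldert} C.~Eldert, H.~Gray, H.~Gurk, and M.~Rubinoff. Shifting counters. \emph{AIEE Trans.}, 77:70--74, 1958.

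\bibitem{fk} H.~Fredricksen and I.~Kessler. Lexicographic compositions and de Bruijn sequences. \emph{J. Combin. Theory Ser. A}, 22(1):17--30, 1977.

\bibitem{fkm} H.~Fredricksen and J.~Maiorana. Necklaces of beads in $k$ colors and $k$-ary de Bruijn sequences. \emph{Discrete Math.}, 23:207--210, 1978.

\bibitem{disc} D.~Gabric and J.~Sawada. Investigating the discrepancy property of de Bruijn sequences. arXiv:2005.01638, 2020.

\bibitem{jiang} Y.~Jiang. A relation between sequences generated by Golomb's preference algorithm. \emph{Des. Codes Cryptogr.}, 91(1):285--291, 2023.

\bibitem{krr} T.~Kociumaka, J.~Radoszewski, and W.~Rytter. Efficient ranking of Lyndon words and decoding lexicographically minimal de Bruijn sequence. \emph{SIAM J. Discrete Math.}, 30(4):2027--2046, 2016. arXiv:1510.02637.

\bibitem{lempel} A.~Lempel. On a homomorphism of the de Bruijn graph and its applications to the design of feedback shift registers. \emph{IEEE Trans. Comput.}, C-19(12):1204--1209, 1970.

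\bibitem{rw} A.~Rubin and G.~Weiss. Mapping prefer-opposite to prefer-one de Bruijn sequences. \emph{Des. Codes Cryptogr.}, 85(3):547--555, 2017.

\bibitem{ssa} E.~Sala, J.~Sawada, and A.~Alhakim. Efficient constructions of the Prefer-same and Prefer-opposite de Bruijn sequences. arXiv:2010.07960, 2020.

\bibitem{trees} J.~Sawada, J.~Sears, A.~Trautrim, and A.~Williams. Concatenation trees: A framework for efficient universal cycle and de Bruijn sequence constructions. arXiv:2308.12405, 2023.

\end{thebibliography}
\end{document}
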